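\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{defi}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\be}{\boldsymbol{\epsilon}}
\newcommand{\Pin}{\widehat{\boldsymbol{\Pi}}}
\newcommand{\Pt}{\widetilde{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rank}{Rank}

\title{A short proof of minimax adaptivity for principal component tests
in the functional linear model}
\author{Claude}
\date{Autonomous unpublished manuscript}

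\begin{document}
\maketitle

\begin{abstract}
Hilgert, Mas and Verzelen showed that a Bonferroni combination of Fisher tests
on empirical principal components detects a nonzero slope in the functional
linear model at the adaptive minimax rate, also when the noise is not Gaussian.
We give a short proof of their size and power bounds. The design is handled by
one elementary inequality for its $n\times n$ Gram matrix, and the noise by
Lindeberg's replacement argument. No contour integral and no Berry--Esseen
theorem is needed. The proof also removes their eighth moment assumption and
gives a smaller error term for the size.
\end{abstract}

\noindent\textbf{AMS subject classifications:} Primary 62J05; secondary 62G10.\\
\textbf{Keywords:} functional linear regression, adaptive testing, principal
components, Gram matrix, leverage, Lindeberg's method.

\section{Introduction}

Let $X$ be a centered, square integrable random element of an infinite
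dimensional separable Hilbert space $\Hil$, and let a real response be given by
\begin{equation}\label{model}
 Y=\langle X,\theta\rangle+\epsilon\ .
\end{equation}
The noise $\epsilon$ is centered and independent of $X$. Neither its variance
$\sigma^2>0$ nor the slope $\theta\in\Hil$ is known. From $n$ independent copies
$(X_i,Y_i)$ of $(X,Y)$, one has to decide between
\[
 H_0:\ \theta=0\qquad\text{and}\qquad H_1:\ \theta\neq0\ .
\]

Cardot et al.~\cite{CFMS} proposed to regress the responses on the first $k$
empirical principal components of the design. The best $k$ depends on the unknown
regularity of $\theta$ and $X$. Hilgert, Mas and Verzelen~\cite{HMV} therefore
ran a Fisher test for each $k$ in a dyadic grid, as Baraud, Huet and
Laurent~\cite{BHL} had done for a fixed design. Their main result bounds the
size and the power of this procedure under moment assumptions (Theorems 5.3 and
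6.1 of~\cite{HMV}; we use the numbering of the arXiv version). It implies that
the procedure is minimax over a large class of ellipsoids, up to a factor
$\sqrt{\log\log n}$. Other adaptive tests were studied later~\cite{Lei,SC}, but
we know of no other proof of this result.

The difficulty is that the principal components are random. A first way to deal
with it is to compare the empirical and the true covariance operators in $\Hil$.
In~\cite{HMV}, each of the first $k$ empirical eigenvalues is localized, each
eigenprojector is expanded through a contour integral of the resolvent, and the
truncated inverse square roots of the two operators are compared. Two
multivariate Berry--Esseen inequalities of Bentkus~\cite{Bentkus} then give the
size and the power. Rei{\ss} and Wahl~\cite{RW} and Jirak and Wahl~\cite{JW} have
since obtained sharp bounds for empirical eigenprojectors in $\Hil$ without
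contour integrals, from weighted versions of the perturbation. The argument
of~\cite{JW} combines a separation of the eigenvalues with a contraction
principle. See~\cite{Wahl} for an application of~\cite{RW} to prediction.

A second way is to expand the $n\times n$ Gram matrix of the design and to split
it into a head and a tail. This device is familiar for kernel
matrices~\cite{KG,Braun} and for spiked covariance models~\cite{JM,FW}.
Finer expansions for the eigenspaces of kernel matrices are given in~\cite{SW}.

Our aim is to show that the second way leads to a short proof of the theorem
of~\cite{HMV}. Given the design, the test in dimension $k$ is an ordinary Fisher
test attached to a projector of $\R^n$. Only two properties of this projector
matter: its diagonal entries (the leverages) should be small, and it should keep
a fixed fraction of the signal. We first obtain both from a single inequality,
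which says that the projector is close to the one built on the true scores.
The head of the Gram matrix cancels exactly in this comparison, so that only the
gap between the $k$-th and the $(k+1)$-th eigenvalues is involved. The inequality
is an instance of the $\sin\Theta$ argument of Davis and Kahan~\cite{DK}, and we
prove it directly. We then replace the noise by a Gaussian one with Lindeberg's
method~\cite{Lind}, in the same way under $H_0$ and $H_1$. The role of the
leverages in the robustness of the Fisher test goes back to Box and
Watson~\cite{BW}; see~\cite{Xia} for a recent account. What remains is a Gaussian
computation as in~\cite{BHL}. Conditioning on the design is already used for
Gaussian noise in~\cite[Appendix A]{HMV}, where it leads to a larger bias term.
The only result that our proofs quote is the $\chi^2$ tail bound~\eqref{LM}.

Section~\ref{sec:prelim} fixes the notation. The size and power bounds are stated
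in Sections~\ref{sec:test} and~\ref{sec:power} and discussed in
Section~\ref{sec:disc}. In Section~\ref{sec:proofs} they are deduced from two
lemmas, which are proved in Sections~\ref{sec:gram} and~\ref{sec:lind}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and
the norm, both in $\Hil$ and in Euclidean spaces, and $(e_i)$ for the canonical
basis of $\R^n$. The operator and Hilbert--Schmidt norms are
$\|\cdot\|_\infty$ and $\|\cdot\|_{HS}$. Inequalities between symmetric matrices
are meant in the sense of quadratic forms. The design is $\bX=(X_i)_{i\le n}$,
and $\Prob_{\bX}$, $\E_{\bX}$ are conditional on it. In $\R^n$,
model~\eqref{model} reads $\bY=\bff+\be$ with
$\bff=(\langle X_i,\theta\rangle)_{i\le n}$. The vector $\bZ$ is standard
Gaussian in $\R^n$ and independent of the data.

The upper $a$-quantile of the Fisher distribution with $(k,n-k)$ degrees of
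freedom is $\bar{\mathcal F}^{-1}_{k,n-k}(a)$. By Lemma 1 of Laurent and
Massart~\cite{LM}, a $\chi^2$ variable $W$ with $m$ degrees of freedom satisfies,
for all $x>0$,
\begin{equation}\label{LM}
 \Prob\big(W\ge m+2\sqrt{mx}+2x\big)\le e^{-x}\ ,\qquad
 \Prob\big(W\le m-2\sqrt{mx}\big)\le e^{-x}\ .
\end{equation}

Constants $C$ may change between occurrences. They depend only on the moment
bound $\kappa$ of Assumption {\bf B.1} below and on the arguments displayed, as
in $C(\gamma)$.

\subsection{Karhunen--Lo\`eve expansion and the Gram matrix}\label{sec:KL}

Let $\Gamma=\sum_{j\ge1}\lambda_jV_j\otimes V_j$ be the covariance operator of
$X$, with $\lambda_1\ge\lambda_2\ge\cdots$, and let $\Gamma_k$ be the sum of the
first $k$ terms. Then $X=\sum_j\sqrt{\lambda_j}\,\eta^{(j)}V_j$, where the scores
$\eta^{(j)}$ are centered and orthonormal in $L^2(\Prob)$. We collect the scores
of the sample in the vectors
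\[
 u_j=n^{-1/2}\big(\eta_1^{(j)},\dots,\eta_n^{(j)}\big)^T\in\R^n\ .
\]
Define $S:\Hil\to\R^n$ by $Sh=n^{-1/2}(\langle X_i,h\rangle)_{i\le n}$. The
empirical covariance operator is $\widehat\Gamma_n=S^*S$, and its eigenvectors
$\widehat V_j$ are listed by decreasing eigenvalue. For
$k\le\Rank(\widehat\Gamma_n)$, let $\Pin_k$ be the orthogonal projector of $\R^n$
onto the span of $S\widehat V_1,\dots,S\widehat V_k$. By the singular value
decomposition of $S$, this is the projector onto $k$ leading eigenvectors of the
Gram matrix
\begin{equation}\label{gram}
 SS^*=\sum_{j\ge1}\lambda_j\,u_ju_j^T\ ,
\end{equation}
which has the same rank as $\widehat\Gamma_n$.

\section{The testing procedure}\label{sec:test}

\subsection{Definition}

Let $n\ge3$, and let $\K$ be a nonempty set of at most $\log n$ integers between
$1$ and $n/2$.

\begin{defi}[\cite{HMV}]
Let $\alpha\in(0,1)$. For $k\in\K$ with $k\le\Rank(\widehat\Gamma_n)$, put
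\[
 \widehat\sigma_k^2=\frac{\|\bY-\Pin_k\bY\|^2}{n-k}\ ,\qquad
 \phi_k(\bY,\bX)=\frac{\|\Pin_k\bY\|^2}{\widehat\sigma_k^2}\ ,\qquad
 q_k=k\,\bar{\mathcal F}^{-1}_{k,n-k}\big(\alpha/|\K|\big)\ .
\]
Let $T_{\alpha,\K}$ be the supremum of $\phi_k(\bY,\bX)-q_k$ over these $k$.
The test rejects $H_0$ if $T_{\alpha,\K}>0$.
\end{defi}

The adaptive test $T^{(1)}_\alpha$ of~\cite{HMV} corresponds to the dyadic grid
$\K_n=\{1,2,4,\dots,\bar k_n\}$.

\subsection{Size}

We work under the following assumptions of~\cite{HMV}.
\begin{itemize}
\item[{\bf B.1}] $\sup_j\E[(\eta^{(j)})^4]\le\kappa$ and
$\E[\epsilon^4]\le\kappa\sigma^4$.
\item[{\bf B.2}] $\Gamma$ is injective and, for some $\gamma>0$, the sequence
$j\lambda_j(\log j\vee1)^{1+\gamma}$ is non-increasing.
\item[{\bf B.3}] $\max\K\le n^{1/4}/\log^4n$.
\end{itemize}

\begin{thrm}[Size]\label{thm:size}
Under {\bf B.1--3}, for every $\alpha\in(0,1)$,
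\[
 \Prob_0(T_{\alpha,\K}>0)\le\alpha+\frac{C(\gamma)}{\log^2n}\ .
\]
\end{thrm}

\begin{remark}
Under {\bf B.3} we have $|\K_n|\le\log n$ for $n\ge8$.
Theorem~\ref{thm:size} thus contains Theorem 5.3 of~\cite{HMV}, whose error term
is $C(\alpha,\gamma)/\log n$.
\end{remark}

\section{Power and adaptation}\label{sec:power}

\begin{thrm}[Power]\label{thm:power}
Under {\bf B.1--3}, there is a constant $C(\gamma)$ with the following property.
Let $\alpha,\beta\in(0,1)$ satisfy $\alpha\ge e^{-\sqrt n}$ and
$\beta\ge C(\gamma)/\log n$, and put $x=\log\big(4|\K|/(\alpha\beta)\big)$. Then
$\Prob_\theta(T_{\alpha,\K}>0)\ge1-\beta$ whenever
\begin{equation}\label{sep}
 \|\Gamma^{1/2}\theta\|^2\ \ge\ \min_{k\in\K}\left[
 2\,\|(\Gamma^{1/2}-\Gamma_k^{1/2})\theta\|^2
 +200\,\frac{\sigma^2}{n}\big(\sqrt{kx}+x\big)\right]\ .
\end{equation}
\end{thrm}

\begin{remark}
If $\log n\ge4$, then $x\le2\log\big(\log n/(\alpha\beta)\big)$. Taking $\K=\K_n$
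gives Theorem 6.1 of~\cite{HMV}, with the constants $C_1=2$ and $C_2=400$. Their
additional assumption $\sup_j\E[(\eta^{(j)})^8]\le C$ is not needed.
\end{remark}

Adaptivity follows as in~\cite{HMV}. For a positive non-increasing sequence
$(a_j)$ and $R>0$, let
\[
 \mathcal E_a(R)=\Big\{\theta:\ \sum_j\frac{\langle\theta,V_j\rangle^2}{a_j^2}
 \le R^2\sigma^2\Big\}\ ,\qquad
 r_n^2=\sup_{k\ge1}\Big[\frac{\sqrt k}{n}\wedge R^2a_k^2\lambda_k\Big]\ ,
\]
and let $k^*$ be the least $k$ such that $R^2a_k^2\lambda_k\le\sqrt k/n$.

\begin{cor}[Ellipsoids]\label{cor}
In Theorem~\ref{thm:power}, take $\K=\K_n$ and suppose that
$1<\log\log n\le k^*\le\bar k_n$. Then the power is at least $1-\beta$ at every
$\theta\in\mathcal E_a(R)$ such that
$\|\Gamma^{1/2}\theta\|^2\ge C(\alpha,\beta)\,\sigma^2r_n^2\sqrt{\log\log n}$.
\end{cor}

\begin{proof}
Choose $k\in\K_n$ with $k^*\le k<2k^*$. The first term in~\eqref{sep} is at most
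$2\sigma^2R^2a_{k^*}^2\lambda_{k^*}\le2\sigma^2\sqrt{k^*}/n$, and the second is
at most $C(\alpha,\beta)\sigma^2\sqrt{k^*\log\log n}/n$. By minimality of $k^*$,
we have $nr_n^2\ge\sqrt{k^*-1}\ge\sqrt{k^*/2}$.
\end{proof}

\section{Discussion}\label{sec:disc}

The two theorems also cover the other tests of~\cite{HMV}. The test
$T_{\alpha,k}$ with a fixed dimension equals $T_{\alpha,\{k\}}$ unless
$\Rank(\widehat\Gamma_n)<k$, and the proofs discard this event. We thus recover
their Theorem 3.4, and their Theorem 4.1 in the usual range $\alpha+\beta\le1$,
where $x\le2\log(1/(\alpha\beta))$. Their Monte Carlo test $T_\alpha^{(2)}$
replaces $\alpha/|\K_n|$ by the $\alpha$-quantile of the smallest $p$-value under
Gaussian noise. This quantile is at least $\alpha/|\K_n|$ by the union bound, so
the power bound holds for $T_\alpha^{(2)}$ too.

The minimax lower bounds (Propositions 4.4 and 6.3 of~\cite{HMV}) are separate
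statements about Gaussian models. They are obtained there by a short reduction
to~\cite{VV}, and we neither use nor reprove them.

We have kept the restriction {\bf B.3}, whose origin is easy to see in
Section~\ref{sec:gram}. In units of $\lambda_k$, the tail of the Gram matrix
fluctuates by at most about $k/\sqrt n$, up to a logarithm, while {\bf B.2}
guarantees a gap of order $1/k$. These two quantities meet at $k=n^{1/4}$.

\section{Main proofs}\label{sec:proofs}

\subsection{Additional notations and two lemmas}

The test is invariant under scaling of $\bY$, so we take $\sigma=1$. We may also
assume that $n$ exceeds any given numerical constant. Indeed, for smaller $n$ and
$C(\gamma)$ large enough, Theorem~\ref{thm:size} is trivial and
Theorem~\ref{thm:power} is void.

Fix $k\in\K$, and write $P=\Pin_k$, $\widehat\sigma=\widehat\sigma_k$ and
\[
 \rho=\|\Gamma^{1/2}\theta\|\ ,\qquad L=\sum_{i=1}^n\|Pe_i\|^3\ .
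\]
Note that $\E\|\bff\|^2=n\rho^2$. The first lemma concerns only the design, and
the second only the noise.

\begin{lemma}\label{lem:design}
There is an $\bX$-measurable event $\Omega$ on which
$\Rank(\widehat\Gamma_n)\ge k$, and such that:
\begin{itemize}
\item[(i)] $\Prob(\Omega^c)+\E[L\mathbf 1_\Omega]\le C(\gamma)\log^{-12}n$;
\item[(ii)] if $\|\Gamma_k^{1/2}\theta\|^2\ge\rho^2/2>0$, then
$\Prob\big(\Omega\cap\{\|P\bff\|^2<n\rho^2/4\}\big)\le C/\log n$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:noise}
On $\Omega$, for all $t\in\R$ and $\delta>0$,
\[
 \Prob_{\bX}\big(\|P(\bff+\be)\|>t+2\delta\big)\le
 \Prob_{\bX}\big(\|P(\bff+\bZ)\|>t\big)+CL/\delta^3\ .
\]
The same inequality holds with $\be$ and $\bZ$ exchanged.
\end{lemma}

For the denominator of $\phi_k$, we expand
\[
 (n-k)(\widehat\sigma^2-1)=(\|\be\|^2-n)-(\|P\be\|^2-k)
 +2\langle(I-P)\bff,\be\rangle+\|(I-P)\bff\|^2\ .
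\]
Given $\bX$, the four terms have $L^1$ norms at most $\sqrt{\kappa n}$, $2k$,
$2\|\bff\|$ and $\|\bff\|^2$. Hence, on $\Omega$,
\begin{equation}\label{denom}
 \E_{\bX}|\widehat\sigma^2-1|\le C\big(n^{-1/2}+\|\bff\|^2/n\big)\ .
\end{equation}

\subsection{Proof of the type I error bound}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Here $\bff=0$. Put $\delta=\log^{-3}n$ and $t=\sqrt{q_k}$, and fix a design in
$\Omega$. By Markov's inequality and~\eqref{denom}, we have $\|P\be\|\le n^{1/4}$
and $|\widehat\sigma^2-1|\le n^{-3/8}$ outside an event of probability at most
$Cn^{-1/8}\le C\delta$. When both bounds hold,
\[
 \big|\phi_k(\be,\bX)^{1/2}-\|P\be\|\big|
 =\|P\be\|\,|\widehat\sigma^{-1}-1|\le n^{-1/8}\le\delta\ .
\]
The same argument applies to $\bZ$ in place of $\be$.

The density $p(y)\propto y^{k-1}e^{-y^2/2}$ of $\|P\bZ\|$ is bounded by $2$.
Indeed, $(\log p)''\ge-2$ to the right of the mode $m=\sqrt{k-1}$, so that
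$1\ge p(m)\int_0^\infty e^{-y^2}dy$. Using these facts and
Lemma~\ref{lem:noise}, we get
\begin{align*}
 \Prob_{\bX}\big(\phi_k(\be,\bX)>q_k\big)
 &\le\Prob_{\bX}\big(\|P\be\|>t-\delta\big)+C\delta\\
 &\le\Prob_{\bX}\big(\|P\bZ\|>t-3\delta\big)+C\delta+CL/\delta^3\\
 &\le\Prob_{\bX}\big(\|P\bZ\|>t+\delta\big)+C\delta+CL/\delta^3\\
 &\le\Prob_{\bX}\big(\phi_k(\bZ,\bX)>q_k\big)+C\delta+CL/\delta^3\ .
\end{align*}
The last probability equals $\alpha/|\K|$. By Lemma~\ref{lem:design}(i), the
dimension $k$ therefore causes a rejection with probability at most
$\alpha/|\K|+C(\gamma)\log^{-3}n$. Summing over the at most $\log n$ elements of
$\K$ gives the result.
\end{proof}

\subsection{Proof of the type II error bound}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $k$ attain the minimum in~\eqref{sep}, and put
\[
 N=n\rho^2\ ,\qquad s=\sqrt{kx}+x\ ,\qquad t=\sqrt{k+N/20}\ .
\]
Condition~\eqref{sep} gives $N\ge200s$ and
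$\|\Gamma_k^{1/2}\theta\|^2\ge\rho^2/2$. The conditions on $\alpha$ and $\beta$
give $1\le x\le2\sqrt n$, so that $s\ge\sqrt k+1$ and $k+3s\le7\sqrt n$. The test
rejects as soon as $\Omega$ holds and $q_k\widehat\sigma^2\le t^2<\|P\bY\|^2$.
We consider these two inequalities in turn.

\medskip\noindent\emph{The threshold.} Since $2e^{-x}\le\alpha/|\K|$,
applying~\eqref{LM} to the numerator and the denominator of a Fisher variable
gives
\[
 q_k\le\frac{k+2s}{1-2\sqrt{x/(n-k)}}\le(k+2s)\big(1+3\sqrt{x/n}\big)\le k+3s\ ,
\]
where we used $k\sqrt{x/n}\le s\sqrt{k/n}$. By~\eqref{denom} and Markov's
inequality, $\widehat\sigma^2\le1+(n^{-1/2}+\rho^2)\log n$ on $\Omega$, except on
an event of probability at most $C/\log n$. When this bound holds,
\[
 q_k\widehat\sigma^2\le k+4s+7\rho^2\sqrt n\log n\le k+\frac N{50}+\frac N{100}
 \le t^2\ .
\]

\noindent\emph{The numerator.} Fix a design in $\Omega$ such that
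$\mu:=\|P\bff\|^2\ge N/4$. By~\eqref{LM} and the Gaussian tail bound, with
probability at least $1-2e^{-x}\ge1-\beta/2$ we have both
\[
 \|P\bZ\|^2\ge k-2\sqrt{kx}\qquad\text{and}\qquad
 2\langle P\bff,\bZ\rangle\ge-2\sqrt{2\mu x}\ge-\mu/2-4x\ .
\]
In that case,
\[
 \|P(\bff+\bZ)\|^2\ge k+\frac N8-4s>k+\frac N{10}\ge(t+1)^2\ .
\]
The last step holds because $2t+1\le2s+\sqrt{N/5}\le N/20$, as $N\ge200s\ge400$.
Lemma~\ref{lem:noise} with $\delta=1/2$ now gives
$\Prob_{\bX}(\|P\bY\|>t)\ge1-\beta/2-CL$.

\medskip
Integrating over the design and using both parts of Lemma~\ref{lem:design}, we
find that the test fails to reject with probability at most
$\beta/2+C(\gamma)/\log n$. This is at most $\beta$ if the constant in the
statement is large enough.
\end{proof}

\section{Arguments based on the Gram matrix}\label{sec:gram}

This section proves Lemma~\ref{lem:design}. Let $U$ be the $n\times k$ matrix
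with columns $u_1,\dots,u_k$, and let $\Pt$ be the orthogonal projector onto its
range.

\subsection{The event $\Omega$}

We measure how far the $u_j$ are from being orthonormal by a single random
variable. Put $w_j=1\wedge(\lambda_j/\lambda_k)$ and
\[
 \Delta^2=\sum_{j,l\ge1}w_jw_l\big(\langle u_j,u_l\rangle-\mathbf 1_{j=l}\big)^2\ ,
 \qquad \Omega=\Big\{k\Delta\le\frac1{\log n}\Big\}\ .
\]
With $\ell(y)=\log y\vee1$, Assumption {\bf B.2} gives
\begin{equation}\label{weights}
 w_{k+1}\le\frac k{k+1}\le1-\frac1{2k}\ ,\qquad
 \sum_{j\ge1}w_j\le k+\int_k^\infty\frac{k\,\ell(k)^{1+\gamma}}{y\,\ell(y)^{1+\gamma}}\,dy
 \le\Big(2+\frac1\gamma\Big)k\,\ell(k)\ .
\end{equation}
The product $\langle u_j,u_l\rangle$ is an average of $n$ independent copies of
$\eta^{(j)}\eta^{(l)}$. It has mean $\mathbf 1_{j=l}$ and, by {\bf B.1}, variance
at most $\kappa/n$. Hence, by {\bf B.3},
\begin{equation}\label{Delta}
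 \E[(k\Delta)^2]\le\frac{\kappa k^2}n\Big(\sum_jw_j\Big)^2
 \le C(\gamma)\frac{k^4\log^2n}n\le\frac{C(\gamma)}{\log^{14}n}\ .
\end{equation}
Markov's inequality gives $\Prob(\Omega^c)\le C(\gamma)\log^{-12}n$.

\subsection{Comparison of the two projectors}

\begin{lemma}\label{lem:key}
On $\Omega$, we have $\Rank(\widehat\Gamma_n)\ge k$ and
\begin{gather}
 (1-\Delta)\Pt\le UU^T\le(1+\Delta)\Pt\ ,\label{head}\\
 d:=\|(I-\Pt)P\|_{HS}=\|(I-P)\Pt\|_{HS}\le4k\Delta\ .\label{key}
\end{gather}
\end{lemma}

\begin{proof}
On $\Omega$ we have $\Delta\le1/(8k)$. Following~\eqref{gram}, write
\[
 G:=\lambda_k^{-1}SS^*=H+B\ ,\qquad
 H=\sum_{j\le k}\frac{\lambda_j}{\lambda_k}\,u_ju_j^T\ ,\qquad
 B=\sum_{j>k}w_j\,u_ju_j^T\ .
\]
Each of the three blocks of the sum defining $\Delta^2$ gives one bound.

The terms $j,l\le k$ give $\|U^TU-I\|_\infty\le\Delta$. Thus $\Pt$ has rank $k$
and~\eqref{head} holds. Since $G\ge H\ge UU^T$, the $k$ largest eigenvalues of
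$G$ are at least $1-\Delta$. In particular, $\Rank(\widehat\Gamma_n)\ge k$.

The terms $j,l>k$ control $B$. We have $B=AA^*$, where $A:\ell^2\to\R^n$ has
columns $\sqrt{w_j}\,u_j$, $j>k$, and
$\|A^*A-\mathrm{diag}(w_j)_{j>k}\|_{HS}\le\Delta$. By~\eqref{weights},
\[
 \|B\|_\infty=\|A^*A\|_\infty\le1-\frac1{2k}+\Delta\le1\ .
\]

The mixed terms, each of which occurs twice in $\Delta^2$, give
\[
 \|B\Pt\|_{HS}^2=\tr(B^2\Pt)\le\tr(B\Pt)\le2\tr(BUU^T)
 =2\sum_{j\le k<l}w_l\langle u_j,u_l\rangle^2\le\Delta^2\ .
\]

Now $P$ projects onto eigenvectors of $G$ with eigenvalues at least $1-\Delta$,
while $(I-\Pt)H=0$. Therefore
\begin{align*}
 (1-\Delta)\,d\le\|(I-\Pt)GP\|_{HS}&=\|(I-\Pt)BP\|_{HS}\\
 &\le\|B\Pt\|_{HS}+\|B(I-\Pt)P\|_{HS}
 \le\Delta+\Big(1-\frac1{2k}+\Delta\Big)d\ .
\end{align*}
As $1/(2k)-2\Delta\ge1/(4k)$, this gives $d\le4k\Delta$. The two norms
in~\eqref{key} are equal because both have square $k-\tr(P\Pt)$.
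\end{proof}

\subsection{Proof of Lemma~\ref{lem:design}}

Both parts use the following consequence of {\bf B.1}:
\begin{equation}\label{fourth}
 \E\Big[\Big(\sum_{j\le k}(\eta^{(j)})^2\Big)^2\Big]\le\kappa k^2\ .
\end{equation}

\noindent\emph{(i) The leverages.} We have already bounded $\Prob(\Omega^c)$. On
$\Omega$, \eqref{head} gives
\[
 \|Pe_i\|\le\|\Pt e_i\|+\|P(I-\Pt)e_i\|\le\sqrt2\,\|U^Te_i\|+\|P(I-\Pt)e_i\|\ .
\]
The numbers $\|P(I-\Pt)e_i\|$ are at most $1$, and their squares sum to $d^2$.
Hence $L\le12\sum_i\|U^Te_i\|^3+4d^2$. By~\eqref{fourth} and Jensen's inequality,
$\E\|U^Te_i\|^3\le(\kappa k^2/n^2)^{3/4}$. Together with~\eqref{key}
and~\eqref{Delta}, this yields
\[
 \E[L\mathbf 1_\Omega]\le C\frac{k^{3/2}}{\sqrt n}+64\,\E[(k\Delta)^2]
 \le\frac{C(\gamma)}{\log^{14}n}\ .
\]

\noindent\emph{(ii) The signal.} We exhibit a vector in the range of $\Pt$ that
is well correlated with $\bff$. Let $b\in\R^k$ be the unit vector in the
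direction of $(\sqrt{\lambda_j}\langle\theta,V_j\rangle)_{j\le k}$, and put
\[
 \zeta=\sum_{j\le k}b_j\eta^{(j)}\ ,\qquad \xi=\frac{\langle X,\theta\rangle}\rho\ ,
 \qquad g=Ub\ ,\qquad v=\frac{\bff}{\rho\sqrt n}\ .
\]
Then $\E\xi^2=1$, $\E\zeta^4\le\kappa k^2$ by~\eqref{fourth}, and
$\E[\zeta\xi]=\|\Gamma_k^{1/2}\theta\|/\rho\ge1/\sqrt2$. Moreover,
$\langle g,v\rangle$ is an average of $n$ independent copies of $\zeta\xi$.

Let $M=n^{3/8}$. The variable $\zeta\xi\mathbf 1_{|\zeta|\le M}$ has variance at
most $M^2$. The variable $\zeta\xi\mathbf 1_{|\zeta|>M}$ has $L^1$ norm at most
$\E[\zeta^2|\xi|]/M\le\sqrt\kappa\,k/M$. It follows that
\[
 \E\big|\langle g,v\rangle-\E[\zeta\xi]\big|
 \le\frac M{\sqrt n}+\frac{2\sqrt\kappa\,k}M\le Cn^{-1/8}\ .
\]
Since also $\E\|v\|^2=1$, Markov's inequality shows that
$\langle g,v\rangle\ge2/3$ and $\|v\|\le(\log n)/40$, outside an event of
probability at most $C/\log n$. Suppose that these two bounds and $\Omega$ hold.
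Lemma~\ref{lem:key} gives $\|g\|\le\sqrt{1+\Delta}\le1.1$ and $d\le4/\log n$.
As $g=\Pt g$, we obtain
\[
 \frac23\le\langle g,Pv\rangle+\langle(I-P)\Pt g,v\rangle
 \le\|g\|\big(\|Pv\|+d\,\|v\|\big)\le1.1\big(\|Pv\|+0.1\big)\ .
\]
Thus $\|Pv\|\ge1/2$, that is, $\|P\bff\|^2\ge n\rho^2/4$.\qed

\section{Arguments based on Lindeberg's method}\label{sec:lind}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
The claim is trivial for $t<0$, so let $t\ge0$. Fix a smooth function
$\psi:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For
$y\in\R^n$, put $\Psi(y)=\psi\big((\|y\|-t)/\delta\big)$. Then
\[
 \mathbf 1_{\|y\|>t+2\delta}\le\Psi(y)\le\mathbf 1_{\|y\|>t}\ .
\]
The function $\Psi$ vanishes for $\|y\|\le\delta$. For $\|y\|\ge\delta$, the first
three derivatives of the norm along a unit vector are bounded by $1$, $1/\delta$
and $3/\delta^2$. Hence $\Psi$ is smooth, and its third derivative along any unit
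vector is bounded by $C/\delta^3$, whatever the dimension.

Given $\bX$, replace the coordinates of $\be$ by those of $\bZ$, one at a time.
At step $i$, the argument of $\Psi$ changes from $W+\epsilon_iPe_i$ to
$W+Z_iPe_i$, where $W$ is independent of $(\epsilon_i,Z_i)$. Expand $\Psi$ to
second order at $W$. Since $\epsilon_i$ and $Z_i$ have the same first two moments,
only the remainders contribute to the difference of expectations. They contribute
at most $C\delta^{-3}\|Pe_i\|^3(\E|\epsilon_i|^3+\E|Z_i|^3)$. Summing over $i$ and
using {\bf B.1}, we get
\[
 \big|\E_{\bX}\Psi\big(P(\bff+\be)\big)-\E_{\bX}\Psi\big(P(\bff+\bZ)\big)\big|
 \le CL/\delta^3\ ,
\]
which implies both inequalities.
\end{proof}

\end{document}
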